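\documentclass[aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Dynamical Love from Causality for Area Quantized Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the tidal Love numbers of an area quantized black hole from its line spectrum, without postulating a reflectivity profile. We first write the tidal response of a reflecting Kerr-like object in a form that holds at arbitrary frequency and spin. We then show that a causal, passive horizon with a gap in its spectrum cannot have a vanishing Love number if it behaves classically for long enough, and we give two-sided bounds, which are sharp in the non-rotating case. For the full Bekenstein--Mukhanov spectrum, in the near-zone approximation, causality and correspondence with the classical horizon leave exactly one reflectivity. The dynamical Love numbers follow in closed form for every multipole and spin. For a non-rotating hole with sharp lines and area quantum $\alpha\ell_{\rm p}^{2}$, the static quadrupolar value is $k_{2}=-\alpha/(960\pi^{2})$, independently of the mass. We discuss the consequences for tidal heating and for gravitational wave observations.
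\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves from compact binaries \cite{LIGO} allow us to ask whether the dark objects in these systems absorb radiation as classical horizons do. Tides offer one way of answering. The static Love numbers of a classical black hole are zero \cite{BP,DN,Chia}, whereas those of an exotic compact object (ECO) with a reflecting surface are in general not \cite{CFMPR}.

An interesting source of reflection is the quantization of the horizon area, proposed by Bekenstein and Mukhanov \cite{Bek,BM}. A black hole with a discrete area has discrete transition frequencies, and for stellar masses these lie in the band of ground-based detectors \cite{Agullo}. The resulting echoes and tidal heating have been studied using phenomenological reflectivities with a dip at each line \cite{CFK,DP,Deppe}.

The Love numbers of such objects were first computed by Nair, Chakraborty and Sarkar \cite{NCS}. They expressed the dynamical Love numbers of a Kerr-like ECO in terms of its reflectivity for $M\omega\ll1$, and then inserted a profile built from Hann windows with a chosen phase. The first step has since been refined. Chakraborty, Maggio, Silvestrini and Pani \cite{CMSP} introduced the properly normalized reflectivity and showed that its term linear in frequency controls the static limit. For non-rotating bodies there is now a membrane description \cite{SMCP} and a systematic low-frequency matching \cite{JMV}, and the response of a classical Schwarzschild hole has been obtained in closed form \cite{Solon}. The second step has remained an ansatz. This is a serious limitation, because the Love number depends directly on the phase of the reflectivity, which the ansatz simply assumes.

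General principles have also been applied to tides. Dispersion relations bound the dynamical Love numbers in terms of the static one \cite{KR,ALSS}. Closest to our approach, McLoughlin and Solon \cite{MS} obtained exact bounds for non-rotating bodies from the surface impedance. Their window for the static Love number of a passive body contains zero. On the quantum side, Brustein and Sherf \cite{BS} argued that a discrete spectrum generically gives a negative Love number, of model-dependent size, while Kim and Shim \cite{KS} obtained a Planck-suppressed value from a sum rule over the continuous Hawking spectrum. None of these results fixes the Love number of an area quantized black hole.

In this work we determine it. We first extend the Love number formula of \cite{NCS,CMSP} to arbitrary frequency. We then prove bounds which show that a spectral gap can force the Love number away from zero. Finally we prove that the positions of the lines, together with a correspondence condition, determine the entire response. The answer differs qualitatively from that of \cite{NCS}: the modulus of the reflectivity has no dips, and the lines are carried by its phase.

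Two ideas are borrowed. Defining tides through scattering follows \cite{Creci,SZI}. The association of equally spaced levels with a wave that returns after a fixed time goes back to the theory of neutron resonances \cite{FPW}, and has been discussed for black hole echoes in \cite{SA}. The bounds, the uniqueness statement and the resulting Love numbers are, to our knowledge, new.

The paper is organized as follows. In Sec.~\ref{sec:area} we recall the area spectrum and state our assumption on the horizon. The Love numbers are defined in Newtonian gravity in Sec.~\ref{sec:newt} and in general relativity in Sec.~\ref{sec:exact}. The bounds are proved in Sec.~\ref{sec:gap}, the reflectivity is derived in Sec.~\ref{sec:refl}, and observational consequences are discussed in Sec.~\ref{sec:gw}. Two appendices treat the near zone and the static limit.

\emph{Notations and Conventions:} We set $G=c=\hbar=1$ and take perturbations proportional to $e^{-i\omega t+im\phi}$, with $\ell\geq2$. The exterior is a subextremal Kerr geometry of mass $M$ and spin $a=\chi M$, with horizon radii $r_{\pm}$, surface gravity $\kappa$ and horizon angular velocity $\Omega$. We write
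\begin{equation}
d=r_{+}-r_{-},\quad \xi=\frac{r-r_{+}}{d},\quad \varpi=\omega-m\Omega,
\end{equation}
and $q=\varpi/\kappa$. The tortoise coordinate $x$ is normalized so that $x-(\ln\xi)/2\kappa\to0$ at the horizon. For complex frequencies, $y={\rm Im}\,\varpi$.

\section{Area quantized black holes as causal compact objects}\label{sec:area}

Let the horizon area take the values $A=\alpha N$, with $N$ a large integer. Proposed values of $\alpha$ include $4\ln2$ \cite{BM}, $4\ln3$ \cite{Hod} and $8\pi$ \cite{Bek,Maggiore}. By the first law, a quantum of energy $\omega$ and angular momentum $m$ changes the area by $8\pi\varpi/\kappa$. For $N\to\infty$ the transition frequencies are therefore \cite{Agullo}
\begin{equation}\label{lines}
\varpi=n\varpi_{0},\qquad \varpi_{0}=\frac{\alpha\kappa}{8\pi},\qquad n\in\mathbb{Z}.
\end{equation}
Both signs of $n$ appear, since linear response involves absorption as well as stimulated emission. A smooth non-uniform spectrum $A(N)$, such as that of \cite{KPS}, gives the same lines with $\alpha=dA/dN$, and is included in everything below.

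We describe each mode by a master function $X$ with plane wave asymptotics. For $a=0$ this is the Regge--Wheeler or Zerilli function, and for $a\neq0$ one may use the Detweiler function \cite{Det,CMSP}. Thus
\begin{equation}
X\to\begin{cases}
a_{\rm in}e^{-i\varpi x}+a_{\rm out}e^{i\varpi x},& x\to-\infty,\\
b_{\rm in}e^{-i\omega x}+b_{\rm out}e^{i\omega x},& x\to+\infty,
\end{cases}
\end{equation}
and conservation of energy \cite{TP,Det} reads
\begin{equation}\label{flux}
\omega\left(|b_{\rm in}|^{2}-|b_{\rm out}|^{2}\right)=\varpi\left(|a_{\rm in}|^{2}-|a_{\rm out}|^{2}\right).
\end{equation}
As in \cite{NCS,CMSP}, the new physics does not mix modes, and lies so close to $r_{+}$ that the potential is negligible there. It is then described by the reflectivity $\R=a_{\rm out}/a_{\rm in}$, which vanishes for a classical horizon.

Our basic assumption is that the horizon is causal and passive. In the corotating frame it returns nothing before a delay $T$, measured from $x=0$, and it never returns more than it has received. In the frequency domain this means \cite{Nuss}
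\begin{equation}\label{causal}
\R=e^{i\varpi T}g(\varpi),\qquad |g|\leq1\ \ \text{for }y>0,
\end{equation}
with $g$ analytic in the upper half plane. The delay $T$ is the time for which the object cannot be told apart from a classical black hole. If the geometry is classical down to $x=x_{0}$, one can take $T\geq-2x_{0}$.

The profile used in \cite{NCS} does not satisfy Eq.~\eqref{causal}. Between its windows it equals the entire function $e^{i\pi M\omega/2}$, up to a rational normalization factor given in Appendix~\ref{app:near}. A bounded analytic function is determined by its boundary values on any interval \cite{Garnett}. A causal reflectivity would thus keep the same form at all frequencies, and would have no windows.

\section{Dynamical tidal Love numbers in Newtonian gravity}\label{sec:newt}

In a tidal field, each multipole of the Newtonian potential outside a body is proportional to \cite{PW}
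\begin{equation}
r^{\ell}\left[1+F_{\ell m}(\omega)\left(\frac{d}{r}\right)^{2\ell+1}\right].
\end{equation}
Here $d$ is a reference length, for which we use $r_{+}-r_{-}$ as in \cite{NCS}. The Love number is $k_{\ell m}=\frac12{\rm Re}\,F_{\ell m}$, and ${\rm Im}\,F_{\ell m}$ describes dissipation.

The same response can be measured by scattering a long gravitational wave. For $\ell=2$ and a spherical body, including radiation reaction, the induced quadrupole obeys
\begin{equation}
Q_{ij}=-\frac{F_{2}d^{5}}{3}\left(\mathcal{E}_{ij}+\frac25\frac{d^{5}Q_{ij}}{dt^{5}}\right).
\end{equation}
The radiated wave is therefore proportional to $K/(1-iK)$, where $K=\frac{2}{15}(\omega d)^{5}F_{2}$. Unitarity for real $F_{2}$ fixes the coefficient, and the partial wave amplitude is $(1+iK)/(1-iK)$. For general $\ell$ we adopt the normalization
\begin{align}
K&=\frac{C_{\ell}}{2}(2\omega d)^{2\ell+1}F_{\ell m},\label{KF}\\
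C_{\ell}&=\frac{(\ell-2)!\,(\ell+2)!}{(2\ell)!\,(2\ell+1)!},
\end{align}
which agrees with the above since $C_{2}=1/120$. We will see that it reproduces the normalization of \cite{Chia,NCS} for all $\ell$.

\section{Dynamical tidal Love numbers at arbitrary frequency}\label{sec:exact}

In general relativity the wave also scatters off the exterior geometry. Let $S=b_{\rm out}/b_{\rm in}$, and let $\eta e^{2i\delta}$ be its value for a classical black hole, so that $1-\eta^{2}$ is the greybody factor. At real frequencies with $0<\eta<\infty$ we define $K$ by
\begin{equation}\label{Kdef}
S=e^{2i\delta}\,\frac{1+iK}{1-iK},
\end{equation}
and $F_{\ell m}$ by Eq.~\eqref{KF}. This definition involves no choice of gauge or renormalization scale. It measures the conservative response in excess of that of the classical black hole, whose own running Love numbers \cite{SZI,Solon} are contained in $\delta$.

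The amplitudes at the two ends are linearly related,
\begin{align}
b_{\rm in}&=m_{11}a_{\rm in}+m_{12}a_{\rm out},\nonumber\\
b_{\rm out}&=m_{21}a_{\rm in}+m_{22}a_{\rm out}.
\end{align}
Since Eq.~\eqref{flux} holds for every solution, we have $m_{11}m_{12}^{*}=m_{21}m_{22}^{*}$ and
\begin{equation}
|m_{11}|^{2}-|m_{21}|^{2}=|m_{22}|^{2}-|m_{12}|^{2}=\varpi/\omega .
\end{equation}
Take $\omega\varpi\neq0$, the remaining frequencies being understood as limits. The modulus of the first relation then gives $|m_{11}|=|m_{22}|$ and $|m_{12}|=|m_{21}|$. Hence there is a real phase $\varphi$ such that
\begin{equation}
\frac{m_{21}}{m_{11}}=\eta e^{2i\delta},\quad
\frac{m_{12}}{m_{11}}=\eta e^{i\varphi},\quad
\frac{m_{22}}{m_{11}}=e^{2i\delta+i\varphi}.
\end{equation}
Setting $b_{\rm in}=0$ shows that $-\eta e^{i\varphi}$ is the amplitude with which the potential barrier reflects an outgoing wave back to the horizon. So $\varphi$, like $\eta$ and $\delta$, is a property of the Kerr exterior alone. It follows that
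\begin{equation}\label{Smat}
S=e^{2i\delta}\,\frac{\eta+\rho}{1+\eta\rho},\qquad \rho\equiv e^{i\varphi}\R ,
\end{equation}
which is a form of the familiar sum over echoes \cite{Mark}. Solving Eq.~\eqref{Kdef} for $K$, we find that the response factorizes:
\begin{equation}\label{exact}
F_{\ell m}=i\D\,Y,\qquad Y=\frac{1-\rho}{1+\rho},
\end{equation}
where
\begin{equation}
\D=\frac{2}{C_{\ell}(2\omega d)^{2\ell+1}}\,\frac{1-\eta}{1+\eta}
\end{equation}
is the dissipative response of the classical black hole. The Love numbers of any reflecting Kerr-like object are thus
\begin{equation}\label{love}
k_{\ell m}(\omega)=\D\,\frac{{\rm Im}\,\rho}{|1+\rho|^{2}},
\end{equation}
with no restriction on $M\omega$.

To leading order in $M\omega$ at fixed $q$, the greybody factor of Starobinsky, Churilov and Page \cite{SC,Page} can be written as
\begin{equation}
1-\eta^{2}\simeq C_{\ell}^{2}(2\omega d)^{2\ell+1}\,q\prod_{j=1}^{\ell}(j^{2}+q^{2}).
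\end{equation}
Together with the near-zone phase computed in Appendix~\ref{app:near}, this gives
\begin{equation}\label{nearzone}
\D\simeq\frac{C_{\ell}}{2}\,q\prod_{j=1}^{\ell}(j^{2}+q^{2}),\qquad
e^{i\varphi}\simeq\prod_{j=1}^{\ell}\frac{j-iq}{j+iq}.
\end{equation}
With these values Eq.~\eqref{love} becomes the main formula of \cite{NCS}. For $a=0$ we will need the exact slope at zero frequency,
\begin{equation}
\D_{1}\equiv\lim_{\omega\to0}\frac{\D}{\omega}=2MC_{\ell}(\ell!)^{2},
\end{equation}
which equals $M/15$ for $\ell=2$. In Appendix~\ref{app:static} we show that Eq.~\eqref{love} tends to the strictly static Love numbers as $\omega\to0$. The mismatch between the two reported in \cite{NCS,CMSP} does not arise here.

We can now say what we mean by a spectral line. The linear response of a quantum system has poles at its transition frequencies. We therefore call a real frequency a \emph{line} if $Y$ has a pole there, that is, if $\rho=-1$. In doing so we attribute the levels in Eq.~\eqref{lines} to the black hole as a whole, as seen by an external tide. Earlier models instead identified the lines with zeros of $\R$.

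\section{Love numbers of a gapped horizon}\label{sec:gap}

We first use only one feature of area quantization, namely that there is a gap below the first line. No low-frequency approximation is made in deriving the bounds of this section.

Let $I=(-\varpi_{1},\varpi_{1})$. We assume that $\R$ obeys Eq.~\eqref{causal}, is continuous up to $I$ with $|\R|=1$ there, and has no line with $0<|\varpi|<\varpi_{1}$. Nothing is assumed about the spectrum outside $I$. The phase accumulated in a classical round trip is
\begin{equation}
\psi(\varpi)=\varpi T+\varphi(\varpi)-\varphi(0).
\end{equation}
We take it to be continuous, with a slope $\tau=\psi'(0)>0$, which is the earliest echo delay. Define
\begin{equation}
\psi_{1}=\min\{\psi(\varpi_{1}),-\psi(-\varpi_{1})\},
\end{equation}
so that $\psi_{1}\simeq\tau\varpi_{1}$ for a small gap, and suppose that $\psi_{1}>\pi$.

By the reflection principle, $g$ is analytic across $I$. On $I$ we write $g=g(0)e^{i\theta}$, with $\theta$ real and $\theta(0)=0$. The Cauchy--Riemann equations give $\theta'=-\partial_{y}\ln|g|\geq0$. Thus the phase of $\rho=\rho(0)e^{i(\psi+\theta)}$ advances by more than $2\pi$ across $I$, and $\rho=-1$ somewhere in $I$. By assumption this can happen only at $\varpi=0$. Hence $\rho(0)=-1$, and Eq.~\eqref{love} becomes
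\begin{equation}\label{cotgap}
k_{\ell m}=-\frac{\D}{2}\cot\frac{\psi+\theta}{2}.
\end{equation}

For $0<\varpi<\varpi_{1}$ the continuous function $\psi+\theta$ starts at zero, avoids the multiples of $2\pi$, and is positive near $\varpi_{1}$. It therefore lies in $(0,2\pi)$. Letting $\varpi\to\varpi_{1}$ and using the monotonicity of $\theta$, we get $0\leq\theta\leq2\pi-\psi(\varpi_{1})$. The same argument applies to negative $\varpi$, so that
\begin{equation}\label{maxdelay}
\psi_{1}\leq2\pi,\qquad |\theta|\leq2\pi-\psi_{1}<\pi\ \ \text{on }I.
\end{equation}

To sharpen this, put $b=|\tan(\psi_{1}/2)|$ and
\begin{equation}
h(\varpi)=i\,\frac{g(0)-g(\varpi)}{g(0)+g(\varpi)},
\end{equation}
which equals $\tan(\theta/2)$ on $I$. If $g$ is constant, then $\theta=0$. Otherwise ${\rm Im}\,h>0$ in the upper half plane, ${\rm Im}\,h<0$ in the lower half plane by reflection, and $|h|<b$ on $I$ because $\theta$ is strictly increasing. Thus $z\mapsto h(\varpi_{1}z)/b$ maps the plane slit along $(-\infty,-1]$ and $[1,\infty)$ into itself, and fixes the origin. This domain is the image of the unit disc under $w\mapsto2w/(1+w^{2})$, a conformal map which is odd and increasing on $(-1,1)$. The Schwarz lemma then gives $|h(\varpi)|\leq b|\varpi|/\varpi_{1}$ on $I$. In other words,
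\begin{equation}\label{thetabound}
0\leq{\rm sgn}(\varpi)\,\theta(\varpi)\leq2\arctan\frac{b|\varpi|}{\varpi_{1}}.
\end{equation}

Equations~\eqref{cotgap} and \eqref{thetabound} constrain the dynamical Love numbers throughout the gap, for any spin. For $a=0$ and $\omega\to0$ they give $k_{\ell}(0)=-\D_{1}/[\tau+\theta'(0)]$, and hence
\begin{equation}\label{bounds}
\frac{\D_{1}}{\tau+(2/\varpi_{1})\left|\tan(\psi_{1}/2)\right|}\leq-k_{\ell}(0)\leq\frac{\D_{1}}{\tau}.
\end{equation}
The inequality on the right corresponds to the stiff-surface end of the window of \cite{MS}. The one on the left is the new statement: \emph{a gapped horizon with $\psi_{1}>\pi$ has a strictly negative static Love number, of a guaranteed minimum size.}

These bounds cannot be improved when $\psi$ is odd, as it is for $a=0$, and increasing. A constant $g$ saturates one side of Eq.~\eqref{thetabound} at every frequency in the gap, and
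\begin{equation}
g=g(0)\,\frac{\varpi_{1}+ib\varpi}{\varpi_{1}-ib\varpi}
\end{equation}
saturates the other. With $g(0)=-e^{-i\varphi(0)}$, both satisfy all our assumptions. The threshold is also sharp, since for $\psi_{1}\leq\pi$ the choice $\rho=e^{i\psi}$ has no line in $I$ and gives $k_{\ell}(0)=0$. At the opposite extreme, $\psi_{1}=2\pi$, the bounds coincide and $g$ must be constant. The horizon that stays classical for the longest time allowed by its gap is therefore a perfect mirror.

\section{Deriving the reflectivity of a quantum black hole}\label{sec:refl}

We now use the whole spectrum. In this section we take $e^{i\varphi}=U(\varpi)$ to be a rational function of unit modulus on the real axis, any term of $\varphi$ linear in $\varpi$ being absorbed into $T$. By Eq.~\eqref{nearzone} this holds, for every spin, in the near-zone approximation of \cite{NCS,CMSP}. For lines outside the low-frequency band it is part of the model. The response we find will not depend on which rational function is used.

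We say that the horizon has sharp lines contained in a set $\Sigma\subset\mathbb{R}$ if $Y$ is meromorphic in the plane, is purely imaginary on the real axis, and has only simple poles, all in $\Sigma$. This expresses stability and the absence of absorption between the lines. A pole at $\varpi_{n}$ with residue $iw_{n}/\pi$ contributes $w_{n}\delta(\varpi-\varpi_{n})$ to ${\rm Re}\,Y$, to be compared with ${\rm Re}\,Y=1$ for a classical horizon. We call $w_{n}$ the strength of the line.

For area quantization, $\Sigma=\varpi_{0}\mathbb{Z}$. We impose correspondence with the classical horizon in \emph{either} of two forms.
\begin{itemize}
\item[(A)] The horizon behaves classically for more than half of the recurrence time $2\pi/\varpi_{0}$, that is, $T>\pi/\varpi_{0}$. The strengths are left arbitrary.
\item[(B)] Each line with $n\neq0$ has the strength of the classical band that it replaces, $w_{n}=\varpi_{0}$. The delay $T>0$ may be arbitrarily short.
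\end{itemize}
We will show that the two lead to the same answer.

We begin with an estimate. Each factor of $U$ has the form $(\varpi-z^{*})/(\varpi-z)$, whose squared modulus is $1+4y\,{\rm Im}\,z/|\varpi-z|^{2}$. So for any $0<T'<T$, Eq.~\eqref{causal} implies $|\rho|\leq e^{-T'y}$ for $y>0$ and all sufficiently large $|\varpi|$. Using $Y-1=-2\rho/(1+\rho)$ and the reflection $Y(\varpi^{*})=-Y(\varpi)^{*}$, we obtain, outside a fixed disc,
\begin{equation}\label{Yest}
|Y\mp1|\leq\frac{2}{e^{T'|y|}-1}\qquad\text{for }\pm y>0.
\end{equation}

Case (A) can be treated for a general spectrum at no extra cost. Suppose that $\Sigma$ is contained in the zero set of a function
\begin{equation}
s(\varpi)=\int_{-\sigma}^{\sigma}e^{i\varpi t}\,d\mu(t),\qquad\sigma<T,
\end{equation}
where $\mu\neq0$ is a finite complex measure with no atom at $t=0$. Write $s=s_{+}+s_{-}$ for the contributions of $t>0$ and $t<0$, and choose $\sigma<T'<T$. The function
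\begin{align}
G&=Ys+s_{+}-s_{-}\nonumber\\
&=(Y-1)s+2s_{+}=(Y+1)s-2s_{-}
\end{align}
is entire, because the zeros of $s$ cancel the poles of $Y$. We have $|s|\leq\|\mu\|e^{\sigma|y|}$ everywhere, and $|s_{\pm}|\leq\|\mu\|$ for $\pm y>0$. Equation~\eqref{Yest} then gives $|G|\leq{\rm const}\times(1+1/|y|)$ outside the disc.

Now $|G|^{1/2}$ is subharmonic, so its value at any point is at most its mean over the unit disc centred there. These means are uniformly bounded, because $|y|^{-1/2}$ is locally integrable. Hence $G$ is bounded, and by Liouville's theorem it is constant. Both $(Y-1)s$ and $s_{+}$ tend to zero along the positive imaginary axis, so $G=0$. Solving for $\rho$, we find
\begin{equation}\label{general}
\rho=\frac{s_{+}}{s_{-}}.
\end{equation}
Thus the positions of the lines determine the whole response, including their strengths. For area quantization we take $s=\sin(\pi\varpi/\varpi_{0})$, for which $\sigma=\pi/\varpi_{0}$, and obtain
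\begin{equation}\label{Ycot}
\rho=-e^{2\pi i\varpi/\varpi_{0}},\qquad Y=i\cot\frac{\pi\varpi}{\varpi_{0}}.
\end{equation}

In case (B), consider instead $G=\varpi[Y-i\cot(\pi\varpi/\varpi_{0})]$. The poles with $n\neq0$ cancel by assumption and the prefactor removes the one at the origin, so $G$ is entire. The cotangent term also obeys Eq.~\eqref{Yest}, for any $T'\leq2\pi/\varpi_{0}$. The same averaging argument shows that $G$ grows at most linearly, so it is a polynomial. It decays along the positive imaginary axis, and hence vanishes. We again arrive at Eq.~\eqref{Ycot}.

With the near-zone phase in Eq.~\eqref{nearzone}, the reflectivity is
\begin{equation}\label{Rq}
\R=-e^{16\pi^{2}iq/\alpha}\prod_{j=1}^{\ell}\frac{j+iq}{j-iq}.
\end{equation}
The product has its poles in the lower half plane, so Eq.~\eqref{causal} holds with $T=2\pi/\varpi_{0}$. The solution therefore exists, and satisfies both (A) and (B). Its Love numbers are
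\begin{equation}\label{main}
\boxed{\;k_{\ell m}=-\frac{C_{\ell}}{4}\,q\,\cot\!\left(\frac{8\pi^{2}q}{\alpha}\right)\prod_{j=1}^{\ell}(j^{2}+q^{2})\;}
\end{equation}
with $q=(\omega-m\Omega)/\kappa$. This is our main result. Under the stated assumptions, the dynamical Love numbers of an area quantized black hole contain no free function and no free phase, and depend on the quantum theory only through $\alpha$.

For a static tide $q=-m\chi/\sqrt{1-\chi^{2}}$. In particular, for a non-rotating hole,
\begin{equation}\label{static}
k_{\ell}(0)=-\frac{C_{\ell}(\ell!)^{2}}{32\pi^{2}}\,\alpha,\qquad
k_{2}(0)=-\frac{\alpha}{960\pi^{2}}.
\end{equation}
This value has a simple interpretation. The lines with $n\neq0$ account for all the classical weight except that of the band $|\varpi|<\varpi_{0}/2$. Causality forces the missing weight into a pole of $Y$ at $\varpi=0$, which cancels the zero of $\D$ and leaves a static response. The same mechanism produces the London term in a superconductor when its gap opens \cite{FGT}.

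The threshold in (A) cannot be lowered. The choice $\rho=e^{i\pi\varpi/\varpi_{0}}$ has $T=\pi/\varpi_{0}$, has lines only at odd $n$, and gives $k_{\ell}(0)=0$. On the other hand, Eq.~\eqref{bounds} shows that the size of the static Love number does not rest on the higher lines. Neglecting the curvature of $\varphi$ within the gap, both bounds equal Eq.~\eqref{static} when $\varpi_{1}=\varpi_{0}$ and $\tau=2\pi/\varpi_{0}$. If $\tau$ is three quarters of this value, $k_{\ell}(0)$ still lies between $0.93$ and $1.34$ times Eq.~\eqref{static}, whatever the spectrum above the gap.

\section{Implications for gravitational wave observations}\label{sec:gw}

The leading conservative tidal correction to the inspiral phase is of fifth post-Newtonian order, and is governed by $\Lambda=\frac23k_{2}(d/M)^{5}$. For a non-rotating hole with sharp lines, well below the first line, Eq.~\eqref{static} gives
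\begin{equation}
\Lambda=-\frac{\alpha}{45\pi^{2}}.
\end{equation}
Values are listed in Table~\ref{tab}. They are small, and we make no claim about their detectability. They are not Planck suppressed, however, and they exceed in magnitude the value $\Lambda\simeq-0.004$ of a $10M_{\odot}$ mirror at $r=r_{+}+\ell_{\rm p}$. Since a single black hole is sensitive only to $\alpha=dA/dN$, its tidal response cannot distinguish uniform from non-uniform quantization. The signature of the latter is a dependence of $\Lambda$ on the mass.

\begin{table}[t]
\caption{Line spacing for $M=10M_{\odot}$ and $a=0$, and the mass-independent static response from Eq.~\eqref{static}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\alpha$ & $\varpi_{0}/2\pi$ & $k_{2}(0)$ & $\Lambda$\\
\hline
$4\ln2$ & $89$ Hz & $-2.9\times10^{-4}$ & $-0.0062$\\
$4\ln3$ & $141$ Hz & $-4.6\times10^{-4}$ & $-0.0099$\\
$8\pi$ & $808$ Hz & $-2.7\times10^{-3}$ & $-0.057$\\
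\end{tabular}
\end{ruledtabular}
\end{table}

Real lines are broadened, for instance by Hawking emission \cite{Agullo}. A simple causal model gives every line, including $n=0$, a Lorentzian profile of full width $W$. This amounts to replacing $\varpi$ by $\varpi+iW/2$ in Eq.~\eqref{Ycot}. Writing $\beta=\pi W/\varpi_{0}$ and $\vartheta=2\pi\varpi/\varpi_{0}$, we get $|\R|=e^{-\beta}$ and
\begin{equation}\label{broad}
F_{\ell m}=\D\,\frac{-\sin\vartheta+i\sinh\beta}{\cosh\beta-\cos\vartheta}.
\end{equation}
The modulus of the reflectivity is still independent of frequency. The Love number changes sign across each line with $n\neq0$, and again halfway between lines, within the envelope $|\D|/(2\sinh\beta)$. For $a=0$ and $W,\omega\ll\varpi_{0}$, it equals Eq.~\eqref{static} times $\omega^{2}/(\omega^{2}+W^{2}/4)$. The static value is then seen as a plateau for $W\ll\omega\ll\varpi_{0}$, and there is no plateau if $W$ is comparable to $\varpi_{0}$.

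For a rotating hole the sharp-line limit is an idealization in a further sense. The gain in one round trip is $\eta e^{-\beta}$, and $\eta>1$ at superradiant frequencies. Some width is therefore needed to avoid the ergoregion instability \cite{MCDP}.

Equation~\eqref{broad} also fixes the tidal heating, a question left open in \cite{NCS}. The mean of ${\rm Im}\,F_{\ell m}/\D$ over one period of $\vartheta$ is exactly one, for every $W$. Area quantization thus concentrates the classical dissipative response into the lines without reducing its average.

Finally, Eq.~\eqref{maxdelay} limits how close to the horizon the new physics can lie. Suppose that a non-rotating hole is classical down to $r=2M(1+\epsilon)$ and is lossless below its first line. By Appendix~\ref{app:static}, the quadrupolar delay satisfies $\tau\geq4M[\ln(1/\epsilon)-7/3]$. Neglecting the curvature of $\varphi$, the condition $\psi_{1}\leq2\pi$ becomes
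\begin{equation}
\ln\frac{1}{\epsilon}\lesssim\frac{16\pi^{2}}{\alpha}+\frac73 .
\end{equation}
For $4\ln2\leq\alpha\leq8\pi$ this requires $\epsilon\gtrsim10^{-26}$. A surface at $r_{+}+\ell_{\rm p}$ has $\epsilon\simeq5\times10^{-40}$ for $M=10M_{\odot}$. If it is lossless, it necessarily produces a tidal resonance below the first Bekenstein--Mukhanov line.

\section{Conclusions}

The reflectivity of an area quantized black hole has so far been treated as a function to be modelled. We have shown that causality, passivity and correspondence determine it, once the transition frequencies are identified with the poles of the tidal response. The horizon then acts as a mirror whose echo delay is the recurrence time $2\pi/\varpi_{0}$. Its Love numbers are given by Eq.~\eqref{main}, and in the non-rotating case the static Love number is negative and proportional to the area quantum.

The response formula \eqref{love} and the bounds \eqref{thetabound} and \eqref{bounds} require no low-frequency expansion. The closed form \eqref{main} uses the near-zone approximation and one of the conditions (A) and (B), which a microscopic theory would have to justify. It would be interesting to derive the line widths from such a theory, to apply Eq.~\eqref{general} to irregular area spectra, and to include the resonances of Eq.~\eqref{broad} in inspiral waveforms.

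\appendix

\section{Explicit form of the phase in the near zone}\label{app:near}

In ingoing coordinates, the near-zone Teukolsky equation for spin $-2$ is solved by $\xi^{2}(1+\xi)^{2}f$, where $f$ obeys the hypergeometric equation in $-\xi$ with parameters $(2-\ell,3+\ell;3-iq)$ \cite{Chia,NCS}. The parameter $p$ of \cite{NCS} is $-q/2$. For $q\neq0$ we can write $f=d^{2}f_{0}/d\xi^{2}$, where $f_{0}$ obeys the hypergeometric equation with parameters $(-\ell,\ell+1;1-iq)$.

Let $\tilde{x}=(2\kappa)^{-1}\ln[\xi/(1+\xi)]$, which agrees with $x$ at the horizon and vanishes as $\xi\to\infty$. Then $X=e^{-i\varpi\tilde{x}}f_{0}$ satisfies
\begin{equation}
\frac{d^{2}X}{d\tilde{x}^{2}}+\left[\varpi^{2}-\frac{\ell(\ell+1)\kappa^{2}}{\sinh^{2}\kappa\tilde{x}}\right]X=0,
\end{equation}
and serves as the master function in the near zone. A different choice of master function moves a phase between $\R$ and $e^{i\varphi}$, leaving $\rho$ unchanged. The ingoing and outgoing solutions are
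\begin{equation}
X_{\mp}=e^{\mp i\varpi\tilde{x}}\,{}_{2}F_{1}(-\ell,\ell+1;1\mp iq;-\xi).
\end{equation}
The series terminate, and at large $\xi$
\begin{equation}
X_{\mp}\simeq\frac{(2\ell)!}{\ell!}\,\frac{\xi^{\ell}}{\prod_{j=1}^{\ell}(j\mp iq)}.
\end{equation}
The solution with $b_{\rm in}=0$ is $X_{+}-\eta e^{i\varphi}X_{-}$. To leading order in $M\omega$ it has no growing part in the near zone, and $\eta\simeq1$. Cancelling the $\xi^{\ell}$ terms gives the phase in Eq.~\eqref{nearzone}.

The reflectivity of \cite{NCS} is the ratio $B/A$ of the coefficients of $\xi^{iq}$ and $\xi^{2}$ in the Teukolsky function. Differentiating $f_{0}=e^{i\varpi\tilde{x}}(X_{-}+\R X_{+})$ twice near $\xi=0$, we find
\begin{equation}
\frac{B}{A}=-iq(1-iq)^{2}(2-iq)\,\frac{(\ell-2)!}{(\ell+2)!}\,\R .
\end{equation}
The function $\gamma$ of \cite{NCS} is
\begin{equation}
\gamma=\frac{(\ell+2)!}{(\ell-2)!}\,\frac{\Gamma(-1+iq)\,\Gamma(\ell+1-iq)}{\Gamma(3-iq)\,\Gamma(\ell+1+iq)}.
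\end{equation}
Multiplying the two gives $\gamma B/A=\R\prod_{j=1}^{\ell}(j-iq)/(j+iq)=\rho$, which establishes the agreement stated in Sec.~\ref{sec:exact}. The distinction between $B/A$ and $\R$ was pointed out in \cite{CMSP}. Holding $B/A$ fixed as $q\to0$ makes $|\R|$ diverge, which explains the vanishing static limit found in \cite{NCS}.

\section{Static limit of the dynamical Love numbers}\label{app:static}

For $a=0$ the static limit depends on the term of $\varphi$ linear in $\omega$, which the near-zone approximation does not give exactly. We compute it here from the Regge--Wheeler and Zerilli equations.

The potentials decay exponentially towards the horizon, so the solutions $X_{\pm}\sim e^{\pm i\omega x}$ are analytic near $\omega=0$. Their half-sum is $u+O(\omega^{2})$ and their half-difference is $i\omega w+O(\omega^{3})$, where $u$ and $w$ are the static solutions with $u\to1$ and $w-x\to0$ at the horizon. The static solution that decays at infinity is
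\begin{equation}
v=u\int_{x}^{\infty}\frac{dx'}{u^{2}}=x_{\ell}\,u-w,
\end{equation}
which defines the constant $x_{\ell}$.

We use the standard low-frequency matching \cite{SC,Page}: as $\omega\to0$ at fixed $x$, the purely outgoing solution $X_{+}-\eta e^{i\varphi}X_{-}$ becomes proportional to $v$. Comparing the coefficients of $u$ and $w$,
\begin{equation}
\frac{1-\eta e^{i\varphi}}{i\omega(1+\eta e^{i\varphi})}\to-x_{\ell},
\end{equation}
so that $\varphi=2\omega x_{\ell}+o(\omega)$.

If $\R(0)\neq-1$, the physical solution $X_{-}+\R X_{+}$ tends to a multiple of the regular solution $u$, which has zero static Love number, and Eq.~\eqref{love} also tends to zero. If instead $\R=-1-i\omega T_{\R}+o(\omega)$, with $T_{\R}$ real and $T_{\R}+2x_{\ell}\neq0$, then
\begin{equation}\label{staticgen}
\lim_{\omega\to0}k_{\ell}=-\frac{\D_{1}}{T_{\R}+2x_{\ell}}.
\end{equation}
The rescaled physical solution now tends to $u-2v/(T_{\R}+2x_{\ell})$. In both cases the limit of the dynamical Love number is $\D_{1}/2$ times the coefficient of $v$ in the static solution. It is therefore the static Love number, in a fixed normalization.

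For axial perturbations with $\ell=2$ we have $u=\zeta^{3}$, where $\zeta=r/2M$, and
\begin{equation}
v=2M\zeta^{3}\left[\ln\frac{\zeta}{\zeta-1}-\sum_{n=1}^{4}\frac{1}{n\zeta^{n}}\right].
\end{equation}
This gives $x_{2}=-25M/6$. The polar solutions follow from the Chandrasekhar transformation \cite{Chandra}, which for $\ell=2$ reduces at the horizon to the operator $d/dx+2/M$. It maps $x_{2}-x$ to a multiple of $x_{2}-M/2-x$, so the polar constant is $x_{2}=-14M/3$.

As a check, a mirror with $X=0$ at $r=2M(1+\epsilon)$, $\epsilon\ll1$, has $T_{\R}=4M\ln(1/\epsilon)$. Equation~\eqref{staticgen} then gives
\begin{align}
2^{5}k_{2}^{\rm polar}&=\frac{8}{5(7+3\ln\epsilon)},\\
2^{5}k_{2}^{\rm axial}&=\frac{32}{5(25+12\ln\epsilon)},
\end{align}
where the factor $2^{5}$ converts the reference length from $2M$ to $M$. These agree with the strictly static calculation of \cite{CFMPR}, including the constants that accompany the logarithms.

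\end{document}
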